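\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst,titlesec,hyperref}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.3em}{}[]
\newtheorem{mainthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Alp}{Alp}\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\tG}{\tilde G}\newcommand{\tR}{\tilde R}
\newcommand{\tphi}{\tilde\varphi}\newcommand{\hz}{\hat z}
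\newcommand{\bq}{\mathbf q}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fX}{\mathfrak X}\newcommand{\fZ}{\mathfrak Z}

\begin{document}

\title{A short proof of the blockwise Alperin weight conjecture
for special linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feng, Li and Zhang that every block
of a finite special linear or unitary group satisfies Alperin's weight
conjecture. In non-defining characteristic it needs no decomposition
matrices and no previous result on the weights of classical groups.
\end{abstract}

\section{Introduction}

Alperin's conjecture \cite{Al87} predicts that the simple modules of a
finite group $G$ in characteristic $\ell$ can be counted inside normalizers
of $\ell$-subgroups. A \emph{weight} of $G$ is a pair $(R,\varphi)$
consisting of an $\ell$-subgroup $R$ and an irreducible character $\varphi$
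of $N_G(R)/R$ of defect zero. Its subgroup $R$ is then \emph{radical}, that
is, $R=\mathrm O_\ell(N_G(R))$. The weight belongs to the block of $G$
induced by the block of $N_G(R)$ containing $\varphi$. Write $\Alp(B)$ for
the set of conjugacy classes of weights belonging to a block $B$.

\begin{conj}[Alperin]
Every $\ell$-block $B$ of a finite group satisfies $|\Alp(B)|=|\IBr(B)|$.
\end{conj}

Cabanes \cite{Ca88} settled the groups of Lie type in defining
characteristic. For the other primes, the general linear and unitary groups
were treated by Alperin--Fong \cite{AF90} and An \cite{An92,An93,An94}. The
special linear and unitary groups resisted much longer. After partial
results of Feng \cite{Fe19}, the following was obtained by Feng, Li and
Zhang \cite[Thm.~1]{FLZb}.

\begin{mainthm}\label{main}
Let $G$ be $\SL_n(q)$ or $\SU_n(q)$, and let $\ell$ be any prime. Then
$|\Alp(B)|=|\IBr(B)|$ for every $\ell$-block $B$ of $G$.
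\end{mainthm}

Their proof rests on the long paper \cite{FLZa}. There the weights of $G$
are classified by explicit matrix computations, starting from the four
papers of Alperin--Fong and An, and are matched with the basic sets of
Kleshchev--Tiep \cite{KT09} and Denoncin \cite{De17}. Recently a preprint of
OpenAI \cite{OAI} has given a proof of the conjecture for all finite groups.
It goes through covers of genus one curves, genus estimates over imperfect
fields and specialization over valued fields.

We prove Theorem~\ref{main} without any of these results, apart from that of
Cabanes. We never construct a weight or a Brauer character of $G$. Put
$\tG=\GL_n(\eta q)$ and $G=\SL_n(\eta q)$, where $\eta=\pm1$ and $\eta=-1$
indicates the unitary groups. For $\psi\in\IBr(\tG)$ let $\kappa(\psi)$ be
the number of irreducible constituents of its restriction to $G$. For a
weight of $\tG$ put
\[
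\kappa(R,\varphi)=|\det\tG:\det R|_\ell\cdot
\#\{\lambda\in\Irr(\tG/G)\text{ of $\ell'$-order}\mid\lambda\varphi=\varphi\}.
\]
By Clifford theory, Theorem~\ref{main} for $\ell\nmid q$ follows from a
statement about $\tG$ alone.

\begin{mainthm}\label{kappa}
Assume $\ell\nmid q$. For every $\ell$-block $B$ of $\GL_n(\eta q)$ there is
a bijection $\IBr(B)\to\Alp(B)$ that preserves $\kappa$.
\end{mainthm}

We show that on both sides the elements with $\kappa$ divisible by a given
integer are counted by the same formula (\ref{pi}). For Brauer characters
this comes from Brauer's second main theorem, twisted by a linear character.
For weights it comes from a recursion that starts at blocks with cyclic
defect groups. The outside inputs are general block theory, Dade's theorem
on cyclic blocks, the description of the blocks of $\tG$ by Fong--Srinivasan
and Brou\'e, and standard facts on $\ell$-groups, Steinberg characters and
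partitions.

Several ideas are taken from earlier work. The orbit correspondence in
Proposition~\ref{descent} is the cyclic case of the Clifford theory for
weights of Brough--Sp\"ath \cite[\S2]{BS}; we derive it from Dade's theorem
instead of the Dade--Glauberman--Nagao correspondence.
Proposition~\ref{brauer} can also be extracted from \cite{KT09,De17}. The
subgroups in Section~\ref{sec:weights}, and the labelling of weights by
cores, are due to Alperin--Fong and An; we rederive what is needed for all
$\ell$ and both signs together. The inductive conditions, which are also
studied in \cite{FLZa,FLZb}, are not considered here.

\medskip
Section~\ref{sec:cyclic} concerns arbitrary finite groups. We count the
Brauer characters of $\tG$ in Section~\ref{sec:groups} and its weights in
Section~\ref{sec:weights}. The two theorems are deduced in
Section~\ref{sec:proof}.

\section{Normal subgroups with cyclic quotient}\label{sec:cyclic}

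General block theory is used as in \cite{Na98}. Let $\Bbbk$ be an
algebraically closed field of characteristic $\ell$, and let $\dz(H)$ be the
set of defect zero characters of a finite group $H$. We identify blocks with
their idempotents and defect zero characters with simple projective modules.
A weight $(R,\varphi)$ belongs to $B$ if and only if $\Br_R(B)$ acts as the
identity on $\varphi$. Equivalently, $\Br_R(B)b=b$ for a block $b$ of
$C_H(R)$ lying under $\varphi$; we then say that $b$ \emph{induces} to $B$.

\begin{lem}\label{cyclic}
Let $B$ be a block of $H$.
\begin{enumerate}[\rm(i)]
\item If $(R,\varphi)$ is a weight of $B$ and $R$ is cyclic, then $R$ is a
defect group of $B$.
\item If $B$ has cyclic defect groups, then $|\Alp(B)|=|\IBr(B)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $N=N_H(R)$ and $C=C_H(R)$. Let $\theta\in\dz(C/R)$ lie under
$\varphi$, with multiplicity $a$. As $N_\theta/C$ is abelian, $a^2$ divides
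$|N_\theta:C|$. As $\varphi$ has defect zero, $a_\ell=|N_\theta:C|_\ell$. So
$N_\theta/C$ is an $\ell'$-group, and Brauer's extended first main theorem
applies.

(ii) The subgroup of a weight of $B$ lies in a defect group, so it is a
defect group by (i). Hence $\Alp(B)$ is in bijection with the irreducible
Brauer characters of the Brauer correspondent of $B$. By Dade \cite{Da66},
their number is $|\IBr(B)|$.
\end{proof}

Let $G\unlhd\tG$ with $\tG/G$ cyclic, and let $\Lambda$ be the group of
linear characters of $\tG/G$ of $\ell'$-order. It acts on $\IBr(\tG)$ and
$\Alp(\tG)$ by multiplication. Let $\kappa(\psi)$ be the number of
constituents of $\psi\in\IBr(\tG)$ on $G$. For the class $\omega$ of a weight
$(\tR,\tphi)$ of $\tG$ put
$\kappa(\omega)=|\Lambda_\omega|\cdot|\tG:G\tR|_\ell$.

\begin{prop}\label{descent}
Let $\cB$ be a $\tG$-orbit of blocks of $G$, and let $\tilde\cB$ be the set
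of blocks of $\tG$ covering them. For both $X=\IBr$ and $X=\Alp$ we have
$\kappa(x)_{\ell'}=|\Lambda_x|$ for $x\in X(\tG)$, and
\[
|X(\cB)|=\frac1{|\Lambda|}\sum_{x\in X(\tilde\cB)}\kappa(x)\,\kappa(x)_{\ell'}.
\]
\end{prop}

\begin{proof}
It suffices to match the $\Lambda$-orbits on $X(\tilde\cB)$ with the
$\tG$-orbits on $X(\cB)$, in such a way that the orbit of $x$ corresponds to
an orbit of length $\kappa(x)$, with $\ell'$-part $|\Lambda_x|$. For Brauer
characters this is Clifford theory, since each one extends to its inertia
group.

For weights, fix an $\ell$-subgroup $R\le G$ and put $H=N_{\tG}(R)/R$ and
$K=N_G(R)/R$. If $\tR\cap G=R$, then $N_{\tG}(\tR)\le N_{\tG}(R)$. So the
classes of weights $(\tR,\tphi)$ of $\tG$ with $\tR\cap G$ conjugate to $R$
correspond to the classes of weights $(D,\tphi)$ of $H$ with $D\cap K=1$,
where $D=\tR/R$. Such a $D$ is cyclic. By Lemma~\ref{cyclic}(i) these are
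exactly the weights of the blocks of $H$ whose defect groups meet $K$
trivially, that is, of the blocks covering some $\varphi\in\dz(K)$.

Let $I=H_\varphi$. As $\varphi$ extends to $I$, the part of $\Bbbk I$ lying
over $\varphi$ is a matrix algebra over $\Bbbk[I/K]$. Hence each block of $H$
covering $\varphi$ has one simple module, and so one class of weights by
Lemma~\ref{cyclic}(ii). The group $\Lambda$ permutes these blocks
transitively, with stabilizer $\{\lambda\mid\lambda|_I=1\}$. By Fong's
theorem their defect groups $D$ map onto the Sylow $\ell$-subgroup of $I/K$.
This matches $\Lambda$-orbits on $\Alp(\tG)$ with $\tG$-orbits on $\Alp(G)$.
The orbit of the class of $(R,\varphi)$ has length
$|\tG:GN_{\tG}(R)_\varphi|$, whose $\ell'$-part is $|\Lambda_\omega|$ and
whose $\ell$-part is $|\tG:G\tR|_\ell$.

Finally let $e$ be the sum of the blocks in $\cB$, which is also the sum of
those in $\tilde\cB$. The image $\bar e$ of $\Br_R(e)$ in $\Bbbk K$ is a
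central idempotent of $\Bbbk H$, and $\Br_D(\bar e)$ is the image of
$\Br_{\tR}(e)$. Now $(R,\varphi)$ belongs to $\cB$ if and only if $\bar e$
contains the blocks of $H$ covering $\varphi$. This holds if and only if
$\Br_D(\bar e)$ acts as the identity on $\tphi$, that is, $(\tR,\tphi)$
belongs to $\tilde\cB$.
\end{proof}

Let $\lambda$ be a linear character of $H$, of any order. For a block $B$ of
$H$ let $k_\lambda(B)$ be the number of $\chi\in\Irr(B)$ with
$\lambda\chi=\chi$, and let $l_\lambda(B)$ be the number of
$\psi\in\IBr(B)$ induced from $\ker\lambda$. Both vanish unless $\lambda$
stabilizes $B$. We also write $\lambda$ for its restrictions to subgroups.

\begin{lem}\label{second}
The number $l_\lambda$ is multiplicative on blocks of direct products. If
$\lambda$ stabilizes $B$, then
\[
k_\lambda(B)=\sum_t\sum_b l_\lambda(b),
\]
where $t$ runs over the classes of $\ell$-elements of $H$, and $b$ over the
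blocks of $C_H(t)$ inducing to $B$.
\end{lem}

\begin{proof}
Put $K=\ker\lambda$. Let $\cF(H)$ be the space of functions on $H$ with
$f(hxh^{-1})=\lambda(h)f(x)$, and $\cF^0(H)$ the subspace of those supported
on $\ell$-regular elements. Taking $h=x$ shows that $f$ vanishes outside $K$.
So $\cF(H)$ and $\cF^0(H)$ are the $\lambda$-eigenspaces of $H/K$ on the
spans of $\Irr(K)$ and $\IBr(K)$. As $\lambda$ is faithful on $H/K$, each
regular orbit contributes one dimension and the other orbits contribute none.
The regular orbits correspond to the characters counted by $k_\lambda$ and
$l_\lambda$. A $\lambda$-stable sum $e$ of blocks is supported on $K$, so it
acts on both spaces, and
\[
\dim e\cF(H)=\sum_{b\text{ in }e}k_\lambda(b),\qquad
\dim e\cF^0(H)=\sum_{b\text{ in }e}l_\lambda(b).
\]
Multiplicativity follows from
$\cF^0(H_1\times H_2)=\cF^0(H_1)\otimes\cF^0(H_2)$.

Sending $f$ to the functions $y\mapsto f(ty)$ on $\ell$-regular elements
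gives an isomorphism $\cF(H)\to\bigoplus_t\cF^0(C_H(t))$, in which the
summands with $t\notin K$ are zero. By Brauer's second main theorem for $K$,
it carries the action of $B$ to that of the $\Br_{\langle t\rangle}(B)$.
Compare dimensions.
\end{proof}

\section{Linear and unitary groups}\label{sec:groups}

In this section and the next, $\ell\nmid q$. Put $\bq=\eta q$ and
$G_n=\GL_n(\bq)$. The convention $\GL_n(-q)=\GU_n(q)$ applies to the powers
of $\bq$ as well.

\subsection{Characters and blocks.}
Let $F$ act on $\fX=\overline{\mathbb F}_q^\times=\fX_\ell\times\fX_{\ell'}$
by $\xi\mapsto\xi^{\bq}$. Its fixed points form the cyclic group
$\fZ=\det G_n$. Let $[\xi]$ be the orbit of $\xi$, let $d_\xi$ be its length,
and let $e_\xi$ be the order of $\bq^{d_\xi}$ modulo $\ell$. Always
$u\in\fX_\ell$ and $\sigma\in\fX_{\ell'}$ in this section. We need the
following results of Fong--Srinivasan \cite{FS82} and, for all $\ell$
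including $2$, of Brou\'e \cite{Br86}. Semisimple classes are recorded by
their eigenvalues.

\begin{enumerate}[(B1)]
\item $\Irr(G_n)$ is labelled by the $F$-invariant functions $\mu$ from $\fX$
to partitions with $\sum_\xi|\mu(\xi)|=n$. There is an isomorphism
$z\mapsto\hz$ from $\fZ$ to $\Irr(G_n/\SL_n(\bq))$ such that multiplication
by $\hz$ translates $\mu$ by $z$.

\item The blocks of $G_n$ are labelled by the pairs $(m,c)$ of $F$-invariant
functions on $\fX_{\ell'}$ such that $c(\sigma)$ is an $e_\sigma$-core,
$m(\sigma)=|c(\sigma)|+e_\sigma w(\sigma)$ with an integer $w(\sigma)\ge0$,
and $\sum_\sigma m(\sigma)=n$. The character $\mu$ lies in the block for
which $m(\sigma)=\sum_u|\mu(u\sigma)|$ and $c(\sigma)$ is the $e_\sigma$-core
of $\mu(\sigma)$. A Sylow $\ell$-subgroup of the naturally embedded group
$\prod_{[\sigma]}\GL_{e_\sigma w(\sigma)}(\bq^{d_\sigma})$ is a defect group.

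\item The centralizer of an abelian $\ell$-subgroup has the form
$G_{n_0}\times\prod_i\GL_{n_i}(\bq^{f_i})$, where $n_0$ is the dimension of
the fixed space and $\ell\mid\bq^{f_i}-1$. Its block with components
$(m_0,c)$ and $(m_i,\emptyset)$ induces to the block
$(m_0+\sum_i\sum_{r=0}^{f_i-1}m_i\circ F^r,\,c)$. The character $\hz$
restricts to the character $\hz$ of each factor.
\end{enumerate}

Let $P(x)$ and $P_0(x)$ be the generating functions of all partitions and of
$\ell$-cores. By the theory of cores and quotients, the partitions with a
given $e$-core are counted, according to their $e$-weight, by $P(x)^e$. In
particular $P(x)=P_0(x)P(x^\ell)^\ell$, and so
\begin{equation}\label{tower}
P(x)=\prod_{i\ge0}P_0(x^{\ell^i})^{\ell^i}.
\end{equation}

Fix $z\in\fZ$, with $\ell'$-part $z'$ and with $\ell$-part of order $\ell^j$.
Let $B$ be the block $(m,c)$. If $(m,c)$ is invariant under translation by
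$z'$, put
\begin{equation}\label{pi}
\pi_z(B)=\prod_\sigma\,
\bigl(\text{coefficient of $x^{w(\sigma)}$ in }P(x^{\ell^j})^{e_\sigma}\bigr),
\end{equation}
where $\sigma$ runs over representatives of the $\langle F,z'\rangle$-orbits
on $\fX_{\ell'}$. Otherwise put $\pi_z(B)=0$. If $j>0$, then all $e_\sigma$
are $1$. So in every case $\pi_z(B)$ is the number of
$\langle F,z'\rangle$-invariant functions $\nu$ from $\fX_{\ell'}$ to
partitions such that $\ell^j|\nu(\sigma)|=m(\sigma)$ and $\nu(\sigma)$ has
$e_\sigma$-core $c(\sigma)$.

\subsection{Counting Brauer characters.}
From now on $\kappa$ refers to $\SL_n(\bq)\unlhd G_n$, unless stated
otherwise.

\begin{prop}\label{brauer}
Exactly $\pi_z(B)$ elements $\psi\in\IBr(B)$ satisfy $o(z)\mid\kappa(\psi)$.
\end{prop}

\begin{proof}
By Clifford theory, $o(z)\mid\kappa(\psi)$ if and only if $\psi$ is induced
from $\ker\hz$. So we must prove $l_{\hz}(B)=\pi_z(B)$. We use induction on
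$n$, for all $\bq$ simultaneously. We may assume that $(m,c)$ is
$z'$-invariant, as otherwise both sides vanish.

By (B1), $k_{\hz}(B)$ is the number of $\langle F,z\rangle$-invariant labels
$\mu$ in $B$. The map $u\mapsto u^{\ell^j}$ on $\fX_\ell$ is surjective,
commutes with $F$, and has kernel generated by the $\ell$-part of $z$. Thus
the substitution $\mu(u\sigma)=\nu(u^{\ell^j}\sigma)$ turns these labels into
the $\langle F,z'\rangle$-invariant functions $\nu$ on $\fX$ satisfying
\begin{equation}\label{nu}
\ell^j\sum_u|\nu(u\sigma)|=m(\sigma),\qquad
\nu(\sigma)\text{ has $e_\sigma$-core }c(\sigma).
\end{equation}
To such a $\nu$ attach the class of $\ell$-elements $t$ in which the
eigenvalue $u$ has multiplicity $n_u=\ell^j\sum_\sigma|\nu(u\sigma)|$. Then
$C_{G_n}(t)=\prod_{[u]}\GL_{n_u}(\bq^{d_u})$. To give $\nu$ is to give, for
one $u$ in each orbit, the $\langle F^{d_u},z'\rangle$-invariant function
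$\sigma\mapsto\nu(u\sigma)$. This function is counted by $\pi_z(b_u)$ for
exactly one block $b_u$ of $\GL_{n_u}(\bq^{d_u})$. By (B3), condition
(\ref{nu}) says that $b=\prod b_u$ induces to $B$. Together with
Lemma~\ref{second} this gives
\[
\sum_t\sum_b\prod_{[u]}\pi_z(b_u)=k_{\hz}(B)=
\sum_t\sum_b\prod_{[u]}l_{\hz}(b_u).
\]
The terms with $t$ non-central agree by induction. The remaining terms give
$|\fZ_\ell|\,\pi_z(B)=|\fZ_\ell|\,l_{\hz}(B)$.
\end{proof}

\section{Weights of general linear and unitary groups}\label{sec:weights}

\subsection{Homogeneous subgroups.}
Let $V$ be the natural module of $G_n$. For an $\ell$-subgroup $R$ write
$N(R)$ and $C(R)$ for its normalizer and centralizer in $G_n$, and $\chi_R$
for the lift to characteristic zero of its character on $V$. This character
is fixed by the operation $F$ that sends $\chi$ to $g\mapsto\chi(g^{\bq})$.
The $F$-orbits of its irreducible constituents split $V$ into
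\emph{homogeneous components}, which are mutually orthogonal if $\eta=-1$.

Call $R$ \emph{homogeneous} if $R\ne1$ and there is only one component. Then
the constituents are faithful, so $Z(R)$ is cyclic. Its subgroup $Z_R$ of
order $\ell$ has no non-zero fixed vectors. Schur's lemma and the
Lang--Steinberg theorem give the following standard facts.

\begin{enumerate}[(L1)]
\item The conjugacy classes of homomorphisms from an $\ell$-group to $G_n$
correspond to its $F$-invariant characters of degree $n$. In particular,
$N(R)$ induces every automorphism of $R$ that fixes $\chi_R$.
\item If $R$ is homogeneous and has $f$ distinct constituents, one of which
is $\psi$, then $C(R)=\GL_{n/(f\psi(1))}(\bq^f)$. The elements of $G_n$ in
the $\overline{\mathbb F}_q$-span of $R$ form a group $\GL_{\psi(1)}(\bq^f)$,
which commutes with $C(R)$ and meets it in the scalars.
\end{enumerate}

\begin{lem}\label{tools}
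Let $R$ be an $\ell$-subgroup of $G_n$.
\begin{enumerate}[\rm(i)]
\item If $R$ is radical, it contains every $\ell$-subgroup normalized by
$N(R)$. In particular, let $A\le R$ be normal in $N(R)$, with homogeneous
components $V_i$, and let $R_i$ be the group induced on $V_i$ by its
stabilizer in $R$. Then $\prod_iR_i\le R$.

\item Let $R$ be homogeneous with $|Z(R)|=(\bq^f-1)_\ell$, in the notation of
{\rm(L2)}. There is a normal subgroup $M$ of $N(R)$, with
$R\le M\le\GL_{\psi(1)}(\bq^f)$, such that
\[
M/R\cong\Out(R)_\psi,\qquad M\cap C(R)=Z(R),\qquad M\,C(R)=N(R)_\psi.
\]

\item Let $R=R_1\times\dots\times R_r$ act on
$V=V_0\oplus V_1\oplus\dots\oplus V_r$, where $R_i$ is homogeneous on $V_i$
and trivial on the other summands. Let $b=b_0\times\dots\times b_r$ be a
block of $C(R)$. Suppose that $b_0$ has label $(m_0,c)$, and that for
$i\ge1$ the block $b_i$ induces to the block $(m_i,c_i)$ of the linear or
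unitary group on $V_i$. Then $c_i=\emptyset$, and $b$ induces to
$(\sum_{i\ge0}m_i,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $N(R)$ normalizes the $\ell$-group $Q$, then $N_{QR}(R)$ is a normal
$\ell$-subgroup of $N(R)$. It therefore equals $R$, so $QR=R$.

(ii) Let $M$ consist of the elements of $N(R)\cap\GL_{\psi(1)}(\bq^f)$ whose
determinant on each irreducible constituent has $\ell$-power order. It is
normal in $N(R)$. Since $\psi(1)$ is a power of $\ell$, it is a complement in
$N(R)\cap\GL_{\psi(1)}(\bq^f)$ to the scalars of $\ell'$-order. The scalars
of $\ell$-power order form $Z(R)$. Now apply (L1) in $\GL_{\psi(1)}(\bq^f)$.

(iii) Apply (B3) to $Z(R)$ and to each $Z(R_i)$, and use transitivity of
block induction.
\end{proof}

\subsection{Four constructions.}
A \emph{cyclic seed} is a cyclic homogeneous group of order
$(\bq^f-1)_\ell$, where $f$ is the number of its distinct constituents. A
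seed of order $2$ occurs only if $\ell=2$ and $\bq\equiv3\pmod4$. In that
case a Sylow $2$-subgroup $T$ of $G_2$ is semidihedral, with a cyclic seed of
order $(\bq^2-1)_2$ as a subgroup of index $2$ \cite{CF64}. We then call the
groups $I\otimes T$ \emph{semidihedral seeds}.

Let $R_1\le G_{n_1}$ be homogeneous, and let $U$ be elementary abelian of
order $k=\ell^\gamma>1$. Embed $G_{n_1}\wr\Sym(U)$ in $G_{kn_1}$, with $U$
acting on itself by translations. Let $\Delta$ be the diagonal embedding of
$G_{n_1}$, and regard $\hat U=\Hom(U,Z_{R_1})$ as a subgroup of the base
group $R_1^U$. We define subgroups $R\le G_{kn_1}$, and abstract groups $S$,
as follows.
\[
\begin{array}{llll}
&\text{hypothesis}&R&S\\\hline
\text{(a)}&(|R_1|,k)\ne(2,2)&R_1\wr U&\GL_\gamma(\ell)\\
\text{(b)}&R_1\text{ a seed, }|R_1|>2&\Delta(R_1)\,\hat U\,U&\Sp_{2\gamma}(\ell)\\
\text{(c)}&R_1\text{ a seed, }|R_1|=k=2&I_{n_1}\otimes T&1\\
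\text{(d)}&R_1\text{ a seed, }|R_1|=k=2&I_{n_1}\otimes Q_8&\Sp_2(2)
\end{array}
\]
Here $Q_8\le T$ is the quaternion group. Put
$A(R)=\{g\in R\mid[g,R]\le Z_R\}$.

\begin{lem}\label{normalizer}
In each case $R$ is homogeneous, $C(R)=\Delta C(R_1)$, and
\[
N(R)/R\cong S\rtimes N(R_1)/R_1,
\]
the second factor being the image of $\Delta N(R_1)$. The product is direct,
except possibly in {\rm(b)} with $R_1$ cyclic, where $\Delta C(R_1)$ still
centralizes $S$.
\end{lem}

\begin{proof}
In (a) and (b), the $k$ summands of $V$ are the homogeneous components of the
abelian group $\Delta(Z_{R_1})\hat U$. They are permuted transitively by $U$,
and $C(R)=\Delta C(R_1)$ follows.

(a) The constituents of $\chi_R$ are induced from those of $\chi_{R_1}$, so
$R$ is homogeneous. Let $g\in A(R)$, and let $r\ne1$ lie in one factor of the
base group. If $g$ is outside the base group, then $[g,r]$ has exactly two
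non-trivial coordinates. As it lies in $\Delta Z_{R_1}$ for every such $r$,
we get $k=2$ and $|R_1|=2$, which is excluded. So $g$ is in the base group.
Then $[g,r]$ has at most one non-trivial coordinate, and hence is trivial.
Thus
\[
\Delta(Z_{R_1})\hat U\le A(R)\le Z(R_1)^U,
\]
and the base group equals $C_R(A(R))$. Being characteristic, it has its
homogeneous components permuted by $N(R)$. So $N(R)/R_1^U$ is the normalizer
of $U$ in $(N(R_1)/R_1)\wr\Sym(U)$, which is
$\Delta(N(R_1)/R_1)\times(U\rtimes\GL(U))$.

(b) The group $E=\langle\hat U,U\rangle$ is extraspecial, and $R$ is the
central product $E\circ\Delta R_1$. The character $\chi_R$ equals
$k\chi_{R_1}$ on $\Delta R_1$ and vanishes elsewhere, so $R$ is homogeneous.
Let $Y$ be $R_1$ if this is cyclic, and its cyclic subgroup of index $2$
otherwise. Then $R_0=E\circ\Delta Y=C_R(\Phi(R))$ is characteristic in $R$.
Its constituents are determined by their restrictions to its centre
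$\Delta Y$. Since $|Y|>2$, every symplectic basis of $R_0/\Delta Y$ lifts to
elements of order $\ell$. So the automorphisms of $R_0$ that are trivial on
the centre, modulo inner ones, form the group $\Sp_{2\gamma}(\ell)=S$.

Apply Lemma~\ref{tools}(ii) to $R_0$, so that $M/R_0=S$. The group
$\Delta N(Y)$ normalizes $R_0$ and contains $C(R_0)$. It is transitive on the
constituents by (L1). It meets $M$ in $\Delta Y$, because $M$ centralizes
$\Delta Y$. Hence $N(R_0)/R_0=S\rtimes N(Y)/Y$, and we are done if $R_1=Y$.
Otherwise $\ell=2$. Then $\Delta N(Y)$ centralizes $E$, so it acts trivially
on $R_0/\Delta Y$ and the product is direct. As $R/R_0$ lies in the second
factor, the claim follows.

(c), (d) Here $R$ has a single constituent, of degree $2$, and
$C(R)=\Delta G_{n_1}$. Apply Lemma~\ref{tools}(ii). For $Q_8$ we have
$\Out(Q_8)\cong\Sp_2(2)$. For $T$ the group $M\le G_2$ is a $2$-group, since
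$\Out(T)$ is one, and so $M=T$.
\end{proof}

We use two more classical facts. In defining characteristic, the defect zero
characters of $\GL_\gamma(\ell)$ are the $\ell-1$ twists of the Steinberg
character. For $\Sp_{2\gamma}(\ell)$, and for $\Omega^\pm_{2\gamma}(2)$ with
$\gamma\ge2$, the Steinberg character is the only one \cite[Ch.~6]{CE04}.
Secondly, by P.~Hall's theorem \cite[III.13.10]{Hu67}, a non-trivial
$\ell$-group whose characteristic abelian subgroups are all cyclic is a
central product $E\circ D$. Here $E$ has order $\ell$ or is extraspecial, and
has exponent $\ell$ if $\ell$ is odd. The group $D$ is cyclic, or else
$\ell=2$ and $D$ is dihedral, semidihedral or quaternion of order at least
$16$.

\begin{lem}\label{classify}
Let $(R,\varphi)$ be a weight with $R$ homogeneous. Then $R$ is a cyclic seed
or is conjugate to one of the groups {\rm(a)--(d)}. The case, the number $k$
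and the conjugacy class of $R_1$ are determined by $R$.
\end{lem}

\begin{proof}
Put $N=N(R)$ and $Z=Z_R$. Suppose first that $R$ has a non-cyclic abelian
subgroup $A_0$ that is normal in $N$. Put $A=\Omega_1(A_0)\cap A(R)$. Then
$Z<A\unlhd N$, because $R$ has non-trivial fixed points on
$\Omega_1(A_0)/Z$. Commutation is a perfect pairing between $A/Z$ and
$U=R/C_R(A)$, with values in $Z$. So $U$ is elementary abelian, and it
permutes regularly the characters of $A$ that extend a fixed constituent of
$\chi_Z$. As $A$ has exponent $\ell$, each homogeneous component of $A$
involves exactly one of these characters. Thus $U$ permutes the components
regularly.

By Lemma~\ref{tools}(i), $C_R(A)$ is the direct product of the groups that it
induces on the components. Identify the components with one another by coset
representatives of $C_R(A)$ in $R$. Then $R\le R_1\wr U$, with equality by
orders, and $R_1$ is homogeneous because $R$ is. If $|R_1|=k=2$, then $R$ is
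dihedral of order $8$, and by (L1) its two four-subgroups are interchanged by
$N$. This contradicts $A\unlhd N$. So we are in case (a).

Now suppose that there is no such $A_0$. Write $R=E\circ D$ by Hall's
theorem. Let $Y$ be $D$ if $D$ is cyclic, and its cyclic subgroup of index
$2$ otherwise. Then $Y=Z(C_R(\Phi(R)))$ is normal in $N$. By
Lemma~\ref{tools}(i), the abelian group $\mathrm O_\ell(Z(C(Y)))$ lies in
$R$, so it is cyclic. It contains $Y$ and lies in $C_R(EY)=Y$. Since $Y$ has
no non-zero fixed vectors, (B3) and (L2) show that $Y$ is homogeneous and is
a cyclic seed.

Assume $D\ne Y$. The group $D$ preserves $\chi_Y$, so $D/Y$ acts on $Y$ by
$y\mapsto y^{\bq^i}$ for some $i$. It inverts the subgroup of order $4$, so
$\bq\equiv3\pmod4$ and $i$ is odd. The order of $\bq$ modulo $|Y|$ is a power
of $2$ that divides $2i$, so it is $2$. Hence $|Y|=(\bq^2-1)_2$, and $D/Y$
acts by $y\mapsto y^{\bq}=y^{-1+|Y|/2}$. This action forces $D\cong T$.

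Assume $|Y|>2$. If $\ell=2$ we can choose $E\le EY$ of plus type and replace
$D$ by $C_R(E)$; this does not change the action on $Y$. The faithful
irreducible characters of $R$ vanish outside $D$, and each restricts to a
multiple of a faithful irreducible character of $D$ which determines it.
Also, the faithful irreducible characters of $D$ are all conjugate under
automorphisms. So (L1) shows that $R$ is conjugate to a seed if $E=Z$, and to
a group (b) otherwise. A semidihedral seed is a group (c).

Assume finally $|Y|=2$, so that $R=E$. If $R$ is not cyclic, then
$\Out(R)=\mathrm O^\pm_{2\gamma}(2)$ is a normal subgroup of $N/R$ by
Lemma~\ref{tools}(ii). It therefore has a character of defect zero. This is
impossible for $\mathrm O^+_2(2)$, which has order $2$. It is impossible for
$\gamma\ge2$, since the Steinberg character of the subgroup
$\Omega^\pm_{2\gamma}(2)$ of index $2$ is invariant. So $R\cong Q_8$, and we
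are in case (d).

For uniqueness, $A(R)$ is abelian and non-cyclic in (a), cyclic in (c), and
non-abelian in (b) and (d). Only in (d) is $R\cong Q_8$. In (a) the base
group is characteristic, and it determines $k$ and $R_1$. In (b) the groups
$R_0$ and $\Delta Y$ are characteristic. They determine $k$ and the
isomorphism type of $R_1$, and hence its conjugacy class by (L1).
\end{proof}

\subsection{Counting weights.}
An \emph{atom} is a class of weights $(R,\varphi)$, of any $G_n$, with $R$
homogeneous. For $k$ a power of $\ell$, let the superscript $(k)$ denote
twisting of modules and blocks by the automorphism $x\mapsto x^k$ of $\Bbbk$.

\begin{lem}\label{step}
Let $R$ be built from $R_1$ by one of {\rm(a)--(d)}. Each atom
$(R_1,\varphi_1)$ gives rise to $\ell-1$ atoms with subgroup $R$ in case
{\rm(a)}, and to one in the other cases. Every atom with subgroup $R$ arises
exactly once in this way. Moreover:
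\begin{enumerate}[\rm(i)]
\item if $(R_1,\varphi_1)$ belongs to the block $(m,\emptyset)$, then the new
atoms belong to $(km,\emptyset)$;
\item if $y\in\fZ_{\ell'}$ and $\hat y$ fixes $(R_1,\varphi_1)$, then it
fixes the new atoms;
\item $\det R=\det R_1$ in {\rm(a)} and {\rm(c)}, while
$\det R=(\det R_1)^k$ in {\rm(b)} and {\rm(d)}.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\chi\in\dz(S)$ has an extension $\hat\chi$ to $N(R)/R$ that is trivial
on $\Delta C(R_1)$. This is clear when the product in
Lemma~\ref{normalizer} is direct. In the remaining case $\chi$ is invariant,
being unique, and $N(R_1)/C(R_1)$ is cyclic. By Gallagher's theorem,
\[
\dz(N(R)/R)=\{\hat\chi\cdot\varphi_1^{(k)}\mid
\chi\in\dz(S),\ \varphi_1\in\dz(N(R_1)/R_1)\},
\]
without repetitions. We attach $\hat\chi\cdot\varphi_1^{(k)}$ to $\varphi_1$.

(i) Let $b=\sum_g b(g)g$ be a block of $C(R_1)$ under $\varphi_1$. Then
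$b^{(k)}=\sum_g b(g)^k\Delta(g)$ is a block of $C(R)$ under
$\hat\chi\cdot\varphi_1^{(k)}$. The map $\Br_R$ depends only on $C(R)$, and
in all four cases $C(R)=C(R_1\wr U)$. Let $B$ be the block
$(km,\emptyset)$. By Lemma~\ref{tools}(iii),
$\Br_{R_1^U}(B)\,b^{\otimes k}=b^{\otimes k}$. Apply $\Br_{R_1\wr U}$, which
keeps only the diagonal terms. This gives $\Br_R(B)\,b^{(k)}=b^{(k)}$.

(ii) On $\Delta N(R_1)$ the character $\hat y$ is $\hat y^k$, and
$\hat y^k\varphi_1^{(k)}=(\hat y\varphi_1)^{(k)}=\varphi_1^{(k)}$. It remains
to see that $\hat y$ is trivial on $S$. In (b)--(d), $S$ is generated by
$\ell$-elements. In (a) it consists of block permutation matrices, whose
determinants are $1$ or $\det(-I_{n_1})$. Since $\hat y\varphi_1=\varphi_1$
and $-I_{n_1}$ is central, $\hat y(-I_{n_1})=1$.

(iii) Cases (c) and (d) follow from $\det T=\{\pm1\}$ and $\det Q_8=1$. In
(a) and (b), the elements of $U$ and $\hat U$ have determinant $1$ unless
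$k=2$ and $n_1$ is odd. In that case they contribute $-1$, and
$-1=\det(-I_{n_1})\in\det R_1$, which settles (a). In (b), an odd $n_1$
forces $R_1$ to be a scalar group of order at least $4$, so that
$-1\in(\det R_1)^2$.
\end{proof}

Say that an atom has \emph{type} $[\sigma]$ and \emph{level} $i$ if it
belongs to the block $(\ell^ie_\sigma\mathbf 1_{[\sigma]},\emptyset)$, where
$\mathbf 1_{[\sigma]}$ is the indicator function of the orbit. Recall that
$z\in\fZ$ has $\ell'$-part $z'$ and $\ell$-part of order $\ell^j$. Call an
atom \emph{admissible} if $\ell^j$ divides $|\fZ:\det R|$.

\begin{prop}\label{atoms}
Every atom has a type and a level. The number of admissible atoms of type
$[\sigma]$ and level $i$ is $e_\sigma\ell^{i-j}$ if $i\ge j$, and $0$
otherwise. If $y\in\fZ_{\ell'}$ stabilizes $[\sigma]$, then $\hat y$ fixes
every atom of type $[\sigma]$.
\end{prop}

\begin{proof}
By Lemma~\ref{cyclic}(i) and (B2), the atoms with cyclic subgroup are exactly
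the weights of the blocks
$B_\sigma=(e_\sigma\mathbf 1_{[\sigma]},\emptyset)$. The defect group of
$B_\sigma$ is the Sylow $\ell$-subgroup of a torus $\GL_1(\bq^n)$. Its group
of determinants is $\fZ_\ell$, because the norm is surjective.

By Proposition~\ref{brauer}, $B_\sigma$ has $e_\sigma$ irreducible Brauer
characters, and $\hat y$ fixes all of them if $y$ stabilizes $[\sigma]$. By
Lemma~\ref{cyclic}(ii) it has $e_\sigma$ classes of weights. For such a $y$,
apply Proposition~\ref{descent} to $\ker\hat y\unlhd G_n$, so that
$\Lambda=\langle\hat y\rangle$. The blocks covered by $B_\sigma$ have cyclic
defect groups, and no other block covers them since $B_\sigma$ is
$\Lambda$-stable. Lemma~\ref{cyclic}(ii) therefore yields
\[
\sum_{\omega\in\Alp(B_\sigma)}|\Lambda_\omega|^2=
\sum_{\psi\in\IBr(B_\sigma)}|\Lambda_\psi|^2=e_\sigma|\Lambda|^2.
\]
So $\hat y$ fixes these weights. The first and last assertions now follow by
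induction from Lemmas~\ref{classify} and~\ref{step}.

Call an atom \emph{primitive} if its subgroup is cyclic or is built by (b) or
(d). Each cyclic atom yields exactly one primitive atom of each level
$i\ge1$. If its subgroup has order greater than $2$, this comes from (b). If
its subgroup has order $2$, it comes from (d) for $i=1$, and from (c)
followed by (b) for $i\ge2$. So there are $e_\sigma$ primitive atoms of type
$[\sigma]$ at each level $i\ge0$. By Lemma~\ref{step}(iii) they satisfy
$\det R=(\fZ_\ell)^{\ell^i}$; in the case of order $2$, note that
$|\fZ_\ell|=2$. They are therefore admissible exactly when $i\ge j$.

All other atoms come from (a), or from (c) in the one case that (a) excludes.
For each $\gamma\ge1$, these constructions turn an atom of level $i-\gamma$
into $\ell-1$ atoms of level $i$ with the same group of determinants. The
numbers $a_i$ of admissible atoms thus satisfy $a_i=0$ for $i<j$, and
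\[
a_i=e_\sigma+(\ell-1)(a_{i-1}+\dots+a_0)\qquad(i\ge j).
\]
The solution is $a_i=e_\sigma\ell^{i-j}$.
\end{proof}

\begin{prop}\label{weights}
Let $B$ be a block of $G_n$. Exactly $\pi_z(B)$ classes $\omega\in\Alp(B)$
satisfy $o(z)\mid\kappa(\omega)$.
\end{prop}

\begin{proof}
By Lemma~\ref{tools}(i) with $A=R$, every radical subgroup is a product as in
Lemma~\ref{tools}(iii). For any such product, the non-zero $V_i$ are its
homogeneous components. Grouping conjugate factors gives
\[
N(R)/R=G_{n_0}\times\prod_i\,(N(R_i)/R_i)\wr\Sym(r_i).
\]
By the degree formula for wreath products, $\dz(H\wr\Sym(r))$ is labelled by
the functions from $\dz(H)$ to $\ell$-cores of total size $r$. So the classes
of weights of the groups $G_n$ correspond to the pairs $(\chi_0,\Theta)$,
where $\chi_0\in\dz(G_{n_0})$ for some $n_0\ge0$, and $\Theta$ is a finitely
supported function from atoms to $\ell$-cores.

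Let $B$ be the block $(m,c)$. By Lemma~\ref{tools}(iii) and (B2), the weight
belongs to $B$ if and only if $\chi_0$ is the character of the defect zero
block $(|c|,c)$ and
\begin{equation}\label{size}
\sum_{a\text{ of type }[\sigma]}\ell^{\,\mathrm{level}(a)}\,|\Theta(a)|
=w(\sigma)\qquad\text{for all }\sigma.
\end{equation}
The condition $o(z)\mid\kappa(\omega)$ means that every atom in the support
of $\Theta$ is admissible, and that $\widehat{z'}$ fixes $\omega$. If $(m,c)$
is not $z'$-invariant, there is no such $\omega$. So assume that it is; then
$\widehat{z'}$ fixes $\chi_0$.

Let $y\in\langle z'\rangle$. The character $\hat y$ maps atoms of type
$[\sigma]$ to atoms of type $[y\sigma]$. The matrix interchanging two copies
of the space of an atom $a$ has the same determinant as the matrix $-I$ on
one copy. Hence $(\hat y\Theta)(\hat ya)$ is $\Theta(a)$ if $\hat y(-I)=1$,
and is the transpose of $\Theta(a)$ otherwise. If $y$ stabilizes the type of
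$a$, then $\hat ya=a$ by Proposition~\ref{atoms}, and this forces
$\hat y(-I)=1$. So a $\widehat{z'}$-fixed function $\Theta$ is determined by
its restriction to one type $[\sigma]$ from each $\langle z'\rangle$-orbit of
types, and these restrictions can be chosen freely.

By Proposition~\ref{atoms} and (\ref{tower}), the number of choices for
$[\sigma]$ that are supported on admissible atoms and satisfy (\ref{size}) is
the coefficient of $x^{w(\sigma)}$ in
\[
\prod_{i\ge j}P_0(x^{\ell^i})^{e_\sigma\ell^{i-j}}=P(x^{\ell^j})^{e_\sigma}.
\]
The product of these coefficients is $\pi_z(B)$.
\end{proof}

\section{The weight conjecture for special linear and unitary groups}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
The values of $\kappa$ divide $|\fZ|$, and every divisor $d$ of $|\fZ|$ is
the order of some $z\in\fZ$. By Propositions~\ref{brauer} and~\ref{weights},
the sets $\IBr(B)$ and $\Alp(B)$ have equally many elements with
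$d\mid\kappa$. By M\"obius inversion they have equally many with $\kappa=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $\ell\mid q$ is Cabanes' theorem \cite{Ca88} that the conjecture
holds for groups of Lie type in their defining characteristic. Assume
$\ell\nmid q$, and let $\cB$ be the $\GL_n(\eta q)$-orbit of $B$. Apply
Theorem~\ref{kappa} to each block of $\GL_n(\eta q)$ that covers $\cB$. Then
Proposition~\ref{descent} gives $|\Alp(\cB)|=|\IBr(\cB)|$. Conjugate blocks
have the same numbers of weights and of Brauer characters, so we may divide
by $|\cB|$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al87} J. L. Alperin, Weights for finite groups, \emph{Proc. Sympos.
Pure Math.} 47, Part 1 (1987), 369--379.

\bibitem{AF90} J. L. Alperin and P. Fong, Weights for symmetric and general
linear groups, \emph{J. Algebra} 131 (1990), 2--22.

\bibitem{An92} J. An, $2$-weights for general linear groups,
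\emph{J. Algebra} 149 (1992), 500--527.

\bibitem{An93} J. An, $2$-weights for unitary groups, \emph{Trans. Amer.
Math. Soc.} 339 (1993), 251--278.

\bibitem{An94} J. An, Weights for classical groups, \emph{Trans. Amer. Math.
Soc.} 342 (1994), 1--42.

\bibitem{Br86} M. Brou\'e, Les $\ell$-blocs des groupes $\GL(n,q)$ et
$\mathrm U(n,q^2)$ et leurs structures locales, \emph{Ast\'erisque} 133--134
(1986), 159--188.

\bibitem{BS} J. Brough and B. Sp\"ath, A criterion for the inductive Alperin
weight condition, arXiv:2009.02074.

\bibitem{Ca88} M. Cabanes, Brauer morphism between modular Hecke algebras,
\emph{J. Algebra} 115 (1988), 1--31.

\bibitem{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of
Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem{CF64} R. Carter and P. Fong, The Sylow $2$-subgroups of the finite
classical groups, \emph{J. Algebra} 1 (1964), 139--151.

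\bibitem{Da66} E. C. Dade, Blocks with cyclic defect groups, \emph{Ann. of
Math.} 84 (1966), 20--48.

\bibitem{De17} D. Denoncin, Stable basic sets for finite special linear and
unitary groups, arXiv:1706.09595.

\bibitem{Fe19} Z. Feng, The blocks and weights of finite special linear and
unitary groups, arXiv:1805.06633.

\bibitem{FLZa} Z. Feng, C. Li and J. Zhang, Equivariant correspondences and
the inductive Alperin weight condition for type $\mathsf A$,
arXiv:2008.05645.

\bibitem{FLZb} Z. Feng, C. Li and J. Zhang, On the inductive blockwise
Alperin weight condition for type $\mathsf A$, arXiv:2008.06206.

\bibitem{FS82} P. Fong and B. Srinivasan, The blocks of finite general linear
and unitary groups, \emph{Invent. Math.} 69 (1982), 109--153.

\bibitem{Hu67} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KT09} A. S. Kleshchev and P. H. Tiep, Representations of finite
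special linear groups in non-defining characteristic, \emph{Adv. Math.} 220
(2009), 478--504.

\bibitem{Na98} G. Navarro, \emph{Characters and Blocks of Finite Groups},
Cambridge University Press, 1998.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint,
23 September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}
\end{document}
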